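\documentclass[a4paper]{article}

\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,mathtools,amsthm,esint,enumerate}
\usepackage[a4paper]{geometry}

\newcommand{\ee}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ls}{\mathrm{L}}
\newcommand{\As}{\mathrm{A}}
\newcommand{\Green}{\mathcal{G}}
\newcommand{\Martin}{\mathcal{M}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

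\begin{document}
\title{Exact boundary behaviour and large solutions for fractional elliptic equations in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abatangelo, G\'omez-Castro and V\'azquez found, up to multiplicative constants, the boundary behaviour of the solution of $\Ls u=\delta^\beta$ in a $C^{1,1}$ domain, where $\Ls$ is a fractional elliptic operator and $\delta$ is the distance to the boundary. For the restricted, spectral and interpolated fractional Laplacians we extend their theorem to every bounded Lipschitz domain, and we turn their estimates into limits. The range of admissible $\beta$ is exactly the same as in smooth domains. All blow-up rates hold uniformly, corners included. For every admissible $\beta$ the solution has an exact asymptotic profile at almost every boundary point, and we compute the constants. The same is done for the large $\Ls$-harmonic function. The theorem fails in $C^{0,\alpha}$ domains for every $\alpha<1$. Our main tool is a Hopf lemma for the fractional Laplacian in Lipschitz domains: the fractional normal derivative exists and is positive almost everywhere, and it satisfies a reverse H\"older inequality.
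\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, let $\delta(x)=\dist(x,\partial\Omega)$, and let $\Ls$ be a fractional elliptic operator of order $2s$. The problem
\begin{equation}\label{eq:problem}
\Ls u=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega\text{ or in }\R^n\setminus\Omega,
\end{equation}
is solved by the Green operator $\Green(f)(x)=\int_\Omega\G(x,y)f(y)\,dy$. If $f$ is singular enough near $\partial\Omega$, the solution blows up there in spite of the boundary condition \cite{Aba,AD}. Abatangelo, G\'omez-Castro and V\'azquez \cite{AGV} quantified this effect for kernels such that
\begin{equation}\label{eq:K}\tag{K}
\G(x,y)\asymp|x-y|^{2s-n}\Big(\frac{\delta(x)\delta(y)}{|x-y|^2}\wedge1\Big)^\gamma,\qquad s,\gamma\in(0,1].
\end{equation}
Here $\asymp$ means that the ratio of the two sides lies between positive constants. By their main result \cite[Theorem 3.4]{AGV}, in a $C^{1,1}$ domain
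\begin{equation}\label{eq:AGV}
\Green(\delta^\beta)\asymp\delta^{\gamma\wedge(\beta+2s)}\qquad\text{for }\beta>-1-\gamma,
\end{equation}
with an extra logarithm if $\beta=\gamma-2s$. Smaller values of $\beta$ are not admissible. For $\gamma>s-\frac12$ they also built an $\Ls$-harmonic function $u^\star\asymp\delta^{2s-\gamma-1}$, and they asked whether $u^\star/\delta^{2s-\gamma-1}$ has a limit at the boundary \cite[Section 5, item 4]{AGV}.
\medskip

Estimate \eqref{eq:AGV} has since been extended to more general operators and to more general functions of $\delta$, by Bio\v ci\'c, Vondra\v cek and Wagner \cite{BVW} and by Bio\v ci\'c and Wagner \cite{BW}. These are again two-sided bounds in $C^{1,1}$ domains. For the restricted fractional Laplacian in a smooth domain, the question about $u^\star$ was answered in \cite[Appendix B]{CGV}.

In a Lipschitz domain \eqref{eq:K} is false in general, because the decay of $\G$ at a corner depends on the opening. The closest result in this setting is due to Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR}. For the restricted fractional Laplacian they proved scale-invariant $L^2$ estimates for $\G(x_0,\cdot)/\delta^s$ on the level sets of $\delta$. They work on level sets because no trace is available on the boundary itself. An $L^2$ estimate gives an upper bound in $L^1$, but no lower bound. It leaves open the possibility that the mass concentrates on a null set and that $\G(x_0,\cdot)/\delta^s$ tends to zero at almost every boundary point.
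\medskip

We rule out this possibility and construct the trace. We then prove the theorem of \cite{AGV} in all Lipschitz domains, with limits in place of two-sided bounds.

\subsection{Main topics and results}

From now on $\Omega$ is a bounded Lipschitz domain and $R=2\diam\Omega$. We denote by $\sigma$ the surface measure and put $\Delta(z,r)=B(z,r)\cap\partial\Omega$. We say that $x\to z\in\partial\Omega$ \emph{nontangentially} if $|x-z|/\delta(x)$ stays bounded.

\paragraph{The operators.}
Let $s,\gamma\in(0,1]$. Let $\As$ be the operator $(-\Delta)^\gamma$, with symbol $|\xi|^{2\gamma}$, acting on functions that vanish outside $\Omega$. For $\gamma=1$ this is the Dirichlet Laplacian. We take
\begin{equation}\label{eq:L}
\Ls=\As^{s/\gamma},\qquad \G(x,y)=C_0\int_0^\infty r^{2s}\,p_r(x,y)\,\frac{dr}r,\qquad C_0=\frac{2\gamma}{\Gamma(s/\gamma)},
\end{equation}
where $p_r$ is the kernel of $\exp(-r^{2\gamma}\As)$. Let $\Phi>0$ be the first eigenfunction of $\As$, extended by zero, and let $\lambda_1$ be its eigenvalue. We write
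\[
\Phi_r(x)=\sup_{B(x,r)}\Phi,\qquad k_r=r^{-\gamma}\Phi_r .
\]

\paragraph{Range of exponents.}
In Theorem~\ref{thm:range} we prove that $\delta^\beta$ is admissible if and only if $\beta>-1-\gamma$, and that in this case
\begin{equation}\label{eq:U}
\Green(\delta^\beta)(x)\asymp U_\beta(x):=\Phi(x)\int_{\delta(x)}^R\frac{r^{\beta+2s}}{\Phi_r(x)}\,\frac{dr}r,\qquad x\in\Omega.
\end{equation}
In particular there is $a=a(\Omega,\gamma)>0$ such that
\[
\Green(\delta^\beta)\asymp\delta^{\beta+2s}\quad\text{in }\Omega\qquad\text{whenever }-1-\gamma<\beta<a-2s.
\]
This covers all the exponents that produce blow-up.

The proof uses only three properties of the pair $(\G,\Phi)$, which involve exponents $0<a\le\gamma\le b<N$. First, for $x\in\overline\Omega$, $y\in\Omega$, $r\le R$ and any fixed $M\ge1$,
\begin{equation}\label{H1}\tag{H1}
\begin{gathered}
\Phi_r(x)\asymp\Phi(y)\qquad\text{if }|x-y|\le Mr\text{ and }\delta(y)\ge r/M,\\
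C^{-1}(\rho/r)^a\le\Phi_\rho(x)/\Phi_r(x)\le C(\rho/r)^b\qquad\text{if }\delta(x)\le r\le\rho\le R.
\end{gathered}
\end{equation}
Second, for $z\in\partial\Omega$ and $0<h\le r\le R$,
\begin{equation}\label{H2}\tag{H2}
\fint_{\Delta(z,r)}k_h\,d\sigma\asymp k_r(z).
\end{equation}
Third, with $\K_r(x,y)=r^{2s-n}\Phi(x)\Phi(y)/(\Phi_r(x)\Phi_r(y))$,
\begin{equation}\label{H3}\tag{H3}
C^{-1}\,\K_{|x-y|}(x,y)\le\G(x,y)\le C\int_0^R\K_r(x,y)\Big(1+\frac{|x-y|}r\Big)^{-n-N}\frac{dr}r .
\end{equation}
Every kernel satisfying \eqref{eq:K} has these properties, with $\delta^\gamma$ in the role of $\Phi$. So Theorem~\ref{thm:range} contains \eqref{eq:AGV}. For the operators \eqref{eq:L}, properties \eqref{H1} and \eqref{H3} follow from known estimates, and the difficulty lies in \eqref{H2}.

\paragraph{Normal derivatives.}
Theorem~\ref{thm:hopf} establishes \eqref{H2}. It also shows that the nontangential limit
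\[
k(z)=\lim_{x\to z}\frac{\Phi(x)}{\delta(x)^\gamma}
\]
exists in $(0,\infty)$ for almost every $z\in\partial\Omega$, and that $k$ satisfies a reverse H\"older inequality with exponent $2$. For $\gamma=1$ this is Dahlberg's theorem \cite{Dah}. For $\gamma<1$ the upper bound in \eqref{H2} follows from \cite{CFR}. To our knowledge the lower bound, the existence of $k$ and its positivity are new. As a consequence, the nontangential limit $D_\gamma\G(z,y)$ of $\G(x,y)/\delta(x)^\gamma$ exists and is positive for almost every $z$.

\paragraph{Exact boundary behaviour.}
Let $f=g\,\delta^\beta$ with $g\in C(\overline\Omega)$ and $\beta>-1-\gamma$. Theorem~\ref{thm:exact} says that, as $x\to z$ nontangentially, for almost every $z\in\partial\Omega$,
\begin{equation}\label{eq:exact}
\begin{aligned}
\frac{\Green(f)(x)}{\delta(x)^{\beta+2s}}&\longrightarrow c(\beta)\,g(z)&&\text{if }\beta<\gamma-2s,\\
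\frac{\Green(f)(x)}{\delta(x)^\gamma\,|\!\ln\delta(x)|}&\longrightarrow K\,g(z)&&\text{if }\beta=\gamma-2s,\\
\frac{\Green(f)(x)}{\delta(x)^\gamma}&\longrightarrow\int_\Omega D_\gamma\G(z,y)f(y)\,dy&&\text{if }\beta>\gamma-2s.
\end{aligned}
\end{equation}
The first two cases occur only when $\gamma>s-\frac12$. Their constants depend neither on $\Omega$ nor on $n$:
\begin{gather}
c(\beta)=\exp\int_0^\infty\bigg[\frac{\big(e^{-(\beta+\gamma+1)t}+e^{-(\gamma-2s-\beta)t}\big)\big(1-e^{-2st}\big)}{(1+e^{-\gamma t})(1-e^{-t})}-2s\,e^{-t}\bigg]\frac{dt}t,\label{eq:c}\\
K=\lim_{\ee\downarrow0}\ee\,c(-1-\gamma+\ee)\in(0,\infty).\label{eq:Kconst}
\end{gather}

\paragraph{Large solutions.}
The function $u^\star=\int_{\partial\Omega}D_\gamma\G(z,\cdot)\,d\sigma(z)$ is now defined in every Lipschitz domain. In Theorem~\ref{thm:large} we obtain it as a limit of interior solutions and prove that $u^\star\asymp U_{-1-\gamma}$. If $\gamma>s-\frac12$, then $u^\star/\delta^{2s-\gamma-1}\to K$ nontangentially almost everywhere. In a $C^{1,1}$ domain this limit and those in \eqref{eq:exact} hold at every boundary point, for any approach. This answers the question of \cite{AGV} for the whole family \eqref{eq:L}.

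\paragraph{Comments.}
The geometric hypothesis cannot be weakened in the H\"older scale. For every $\alpha<1$, Proposition~\ref{prop:holder} gives a $C^{0,\alpha}$ domain in which some exponents $\beta>-1-\gamma$ are not admissible. Nor can ``almost every'' be replaced by ``every'' in Lipschitz domains; see Remark~\ref{rem:corner}.

\subsection{Some examples}

\subsubsection*{The restricted fractional Laplacian (RFL)}
Here $\gamma=s$. Malmst\'en's integral for $\ln\Gamma$ turns \eqref{eq:c} into
\begin{equation}\label{eq:cRFL}
c(\beta)=\frac{\Gamma(\beta+s+1)\,\Gamma(-\beta-s)}{\Gamma(\beta+2s+1)\,\Gamma(-\beta)},\qquad K=\frac1{\Gamma(s)\Gamma(1+s)}.
\end{equation}

\subsubsection*{The spectral fractional Laplacian (SFL)}
Here $\gamma=1$, and in the same way
\[
c(\beta)=\frac{\Gamma(1+\frac\beta2)\,\Gamma(\frac{1-\beta}2-s)}{4^s\,\Gamma(1+\frac\beta2+s)\,\Gamma(\frac{1-\beta}2)},\qquad K=\frac{4^{1-s}\,\Gamma(\frac32-s)}{\sqrt\pi\,\Gamma(s)}.
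\]
In these two examples the constants are the classical ones for the half-line.

\subsubsection*{Interpolated and iterated operators}
For $s<\gamma<1$ we obtain the interpolated fractional Laplacian of \cite{KSV}. If $s/\gamma$ is an integer, $\Green$ is an iterate of the Green operator of $\As$, as in \cite[Section 5, item 2]{AGV}. Formula \eqref{eq:c} is closely related to the Mellin transform of the half-line eigenfunctions computed by Kuznetsov and Kwa\'snicki \cite{KK}. We derive it directly in Appendix~\ref{app:constants}.

\section{The Green kernel near a Lipschitz boundary}\label{sec:kernel}

For $x\in\overline\Omega$ and $r\le R$, the set $\Omega\cap B(x,r)$ contains a ball of radius $cr$ whose points are at distance at least $cr$ from $\partial\Omega$ and from $x$. We call it a \emph{corkscrew ball} for $(x,r)$. We shall often use the following consequences of \eqref{H1}: $\Phi_r(x)\asymp\Phi(x)$ for $r\le\delta(x)$, and
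\begin{equation}\label{eq:growth}
\Phi(y)\le\Phi_r(y)\le C\big(1+|x-y|/r\big)^b\,\Phi_r(x),\qquad x,y\in\overline\Omega.
\end{equation}

\subsection{Known estimates}

Put $q_r(x,y)=p_r(x,y)/(\Phi(x)\Phi(y))$.

\begin{proposition}\label{prop:known}
Near $\partial\Omega$, the eigenfunction $\Phi$ is comparable to the Green function of $\As$ with a fixed pole. It satisfies \eqref{H1}, with $b<2\gamma$ if $\gamma<1$. Let $N=2\gamma$ if $\gamma<1$, and $N=b+1$ if $\gamma=1$. Then, for $r\le R$,
\begin{equation}\label{eq:heat}
q_r(x,y)\le\frac{C\,r^{-n}}{\Phi_r(x)\Phi_r(y)}\Big(1+\frac{|x-y|}r\Big)^{-n-N}.
\end{equation}
The reverse inequality holds, with another constant, when $|x-y|\le2r$.
\end{proposition}

For $\gamma<1$, the comparison with the Green function comes from \cite{Kul}. Property \eqref{H1} collects the Harnack inequality and the Carleson and growth estimates of \cite{Bog97}, and \eqref{eq:heat} is \cite[Theorems 1 and 2]{BGR}. For $\gamma=1$ see \cite{Var,LS}. By the semigroup property, $q_r\asymp\exp(-\lambda_1r^{2\gamma})$ for $r\ge R$. Inserting these bounds in \eqref{eq:L} gives \eqref{H3}.

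\subsection{Continuity up to the boundary}

Boundary limits of $q_r$ for $\gamma<1$ were obtained in \cite{ABR}. We need a scale-invariant statement, which we prove by a coupling argument.

\begin{lemma}\label{lem:continuity}
There is a function $\varpi$ with $\varpi(0^+)=0$ such that
\[
|q_r(x,y)-q_r(x',y)|\le\varpi\big(|x-x'|/r\big)\,r^{-n}\,\Phi_r(y)^{-2},\qquad x,x',y\in\Omega,\quad r\le R.
\]
For every $r>0$, $q_r$ extends continuously to $\overline\Omega\times\overline\Omega$. For $x\in\Omega$, the function
\[
\M(x,y):=\frac{\G(x,y)}{\Phi(y)}=C_0\,\Phi(x)\int_0^\infty r^{2s}q_r(x,y)\,\frac{dr}r
\]
extends to a positive continuous function of $y\in\overline\Omega\setminus\{x\}$.
\end{lemma}

\begin{proof}
For $t=r^{2\gamma}$, the probability measures $Q^t(x,dy)=e^{\lambda_1t}q_r(x,y)\Phi(y)^2dy$ form a Markov semigroup. Let $\varpi_0(\ee)\le2$ be the supremum of the total variation norms $\|Q^t(x,\cdot)-Q^t(x',\cdot)\|$ over all $t>0$ and $|x-x'|\le\ee t^{1/(2\gamma)}$.

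Take such $t,x,x'$ with $\ee$ small, and put $\rho=|x-x'|$ and $\tau=\rho^{2\gamma}$. By Proposition~\ref{prop:known}, both $Q^\tau(x,\cdot)$ and $Q^\tau(x',\cdot)$ have density at least $c\rho^{-n}$ on a corkscrew ball for $(x,\rho)$. Hence the positive and negative parts $\pi,\pi'$ of their difference have the same mass $m\le1-c$. By \eqref{eq:heat} and \eqref{eq:growth}, each of them gives mass at most $CM^{b-N}$ to the complement of $B(x,M\rho)$. Unless $m=0$, in which case the left-hand side below vanishes,
\[
Q^t(x,\cdot)-Q^t(x',\cdot)=\frac1m\iint\big(Q^{t-\tau}(\xi,\cdot)-Q^{t-\tau}(\xi',\cdot)\big)\,d\pi(\xi)\,d\pi'(\xi').
\]
Therefore $\varpi_0(\ee)\le(1-c)\varpi_0(4M\ee)+CM^{b-N}$. Letting $\ee\downarrow0$ and then $M\uparrow\infty$, we get $\varpi_0(0^+)=0$.

Now let $r'=2^{-1/(2\gamma)}r$. Then $q_r(x,y)=e^{-\lambda_1t/2}\int q_{r'}(\xi,y)\,Q^{t/2}(x,d\xi)$. For $r\le R$ we have $\sup_\xi q_{r'}(\xi,y)\le Cr^{-n}\Phi_r(y)^{-2}$, by \eqref{eq:heat} and \eqref{eq:growth}. This gives the inequality. With the symmetry of $q_r$, the same formula gives the extension for every $r$. The claim on $\M$ follows by dominated convergence: for $y$ away from $x$ and $r$ small, $\Phi(x)r^{2s}q_r(x,y)\le Cr^{2s+N-b}$.
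\end{proof}

\subsection{Blow-up at flat points}

We call $z\in\partial\Omega$ \emph{flat} if the function whose graph is $\partial\Omega$ near $z$ is differentiable there. Almost every point is flat. At such a point, let $\nn$ be the inner unit normal, $\xi_n=\xi\cdot\nn$ and $H=\{\xi_n>0\}$. Let $p^H$ be the heat kernel of $(-\Delta)^\gamma$ in $H$ at time $1$, and let $q^H(\xi,\eta)=p^H(\xi,\eta)/(\xi_n\eta_n)^\gamma$.

\begin{lemma}\label{lem:blowup}
Let $z$ be flat and let $r\downarrow0$.
\begin{enumerate}[\rm a)]
\item $\Phi(z+r\xi)/\Phi_r(z)\to(\xi_n)_+^\gamma$ locally uniformly in $\R^n$. In particular $k_{\rho r}(z)/k_r(z)\to1$ for every $\rho>0$, and for every $\ee>0$
\begin{equation}\label{eq:potter}
\Phi_{r'}(z)/\Phi_r(z)\ge c_{\ee,z}\,(r'/r)^{\gamma-\ee},\qquad 0<r\le r'\le R.
\end{equation}
\item The function $q^H$ extends continuously to $\overline H\times\overline H$. If $\xi_r\to\xi$ and $\eta_r\to\eta$, with $z+r\xi_r$ and $z+r\eta_r$ in $\overline\Omega$, then
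\[
r^n\,\Phi_r(z)^2\,q_r(z+r\xi_r,z+r\eta_r)\longrightarrow q^H(\xi,\eta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega_r=(\Omega-z)/r$. For each $\ee>0$ and $r$ small,
\begin{equation}\label{eq:sandwich}
\{\xi_n>\ee\}\cap\{|\xi|<1/\ee\}\subset\Omega_r\subset\{\xi_n>-\ee\}\cup\{|\xi|>1/\ee\}.
\end{equation}

a) The functions $\Psi_r=\Phi(z+r\,\cdot)/\Phi_r(z)$ solve $(-\Delta)^\gamma\Psi_r=\lambda_1r^{2\gamma}\Psi_r$ in $\Omega_r$. By \eqref{H1}, they are bounded by $C(1+|\xi|)^b$, and on bounded sets by $C\dist(\xi,\R^n\setminus\Omega_r)^a$. By interior regularity, every sequence of them has a locally uniformly convergent subsequence. The limit is continuous, nonnegative and zero outside $H$, and its supremum on $B(0,1)$ is $1$. It is $\gamma$-harmonic in $H$, because $b<2\gamma$ when $\gamma<1$. The only such function is $(\xi_n)_+^\gamma$; see \cite[Theorem 3.2]{BB} for $\gamma<1$. Inequality \eqref{eq:potter} follows by iterating $\Phi_{2r}(z)/\Phi_r(z)\to2^\gamma$.

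b) Consider the process generated by $-(-\Delta)^\gamma$, started at $\xi\in H$. Almost surely, either its path on $[0,1]$ lies in a compact subset of $H$, or it visits $\{\xi_n<0\}$ before time $1$. By \eqref{eq:sandwich}, the heat kernel of $\Omega_r$ at time $1$ therefore tends to $p^H(\xi,\cdot)$ in $L^1$. By a), the rescaled kernels in the statement tend to $q^H(\xi,\cdot)$ in $L^1_{loc}(H)$. They are bounded and equicontinuous on bounded subsets of $\overline{\Omega_r}\times\overline{\Omega_r}$, by \eqref{eq:heat} and Lemma~\ref{lem:continuity}. Both claims follow.
\end{proof}

For $t,t'\ge0$ put $\qq(t,t')=\int_{\partial H}q^H(t\nn,\eta+t'\nn)\,d\eta$. The normal component of the process above is the corresponding one-dimensional process. Hence $(tt')^\gamma\qq(t,t')$ is the heat kernel of the half-line at time $1$. Passing to the limit in Proposition~\ref{prop:known}, we see that $\qq$ is continuous and symmetric, that it is positive near the diagonal, and that
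\begin{equation}\label{eq:qbound}
\qq(t,t')\le C(1+t)^{-\gamma}(1+t')^{-\gamma}(1+|t-t'|)^{-1-N}.
\end{equation}

\section{Normal derivatives: an almost everywhere Hopf lemma}\label{sec:hopf}

The following estimate is the key step. Its proof is given in Appendix~\ref{app:log}. We write $\ln^\pm$ for the positive and negative parts of the logarithm.

\begin{lemma}\label{lem:log}
Let $\gamma<1$. There are $r_0,C>0$ such that, for $z\in\partial\Omega$ and $0<h\le r\le r_0$,
\[
\fint_{\Delta(z,r)}\ln^-\frac{k_h}{k_r(z)}\,d\sigma\le C+C\fint_{\Delta(z,Cr)}\ln^+\frac{k_h}{k_r(z)}\,d\sigma.
\]
\end{lemma}

We call $z$ a \emph{Hopf point} if it is flat and $k_r(z)$ has a limit $k(z)\in(0,\infty)$ as $r\downarrow0$. By Lemmas~\ref{lem:continuity} and \ref{lem:blowup}, at such a point we have the nontangential limits
\[
\frac{\Phi(x)}{\delta(x)^\gamma}\to k(z),\qquad\frac{\G(x,y)}{\delta(x)^\gamma}\to D_\gamma\G(z,y)=k(z)\,\M(y,z).
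\]

\begin{theorem}[Hopf lemma]\label{thm:hopf}
Let $\Omega$ be a bounded Lipschitz domain and $\gamma\in(0,1]$. Almost every $z\in\partial\Omega$ is a Hopf point. Moreover, for $z\in\partial\Omega$ and $0<h\le r\le R$,
\[
\fint_{\Delta(z,r)}k_h\,d\sigma\asymp\Big(\fint_{\Delta(z,r)}k_h^2\,d\sigma\Big)^{1/2}\asymp k_r(z),
\]
and the same holds with $k$ in place of $k_h$. In particular \eqref{H2} holds.
\end{theorem}

\begin{proof}
The statement does not involve $s$, so in this proof we take $s=\gamma$.

Let first $\gamma=1$, and let $\omega$ be the harmonic measure with a fixed pole $x_0$. The following facts are classical \cite{Dah,Ken}. One has $\omega(\Delta(z,r))\asymp r^{n-1}k_r(z)$. The measure $\omega$ has an almost everywhere positive density, which satisfies the reverse H\"older inequality with exponent $2$. This density is almost everywhere the nontangential limit of $\G(x_0,\cdot)/\delta$. Since $\G(x_0,\cdot)/\Phi$ is positive and continuous up to $\partial\Omega$, the theorem follows.

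From now on $\gamma<1$. Steps 1--3 recover the square estimate of \cite{CFR}, from which we borrow the use of star-shaped domains. We argue through a boundary measure, which we need again in Step 5. The function $W$ below is modelled on Ros-Oton's construction in \cite[Appendix A]{AGV}.

\smallskip\noindent\emph{Step 1: localisation.}
Near any boundary point, $\Omega$ coincides with a bounded Lipschitz domain $D$ that is star-shaped with respect to a ball: take the part of a tall thin cylinder above the graph. By the boundary Harnack principle \cite{Bog97}, the ratio of the Green functions of $\Omega$ and $D$ is positive and continuous up to the boundary near that point. By Lemma~\ref{lem:continuity}, so is the ratio of the first eigenfunctions. The estimates for $r$ bounded below follow from those for small $r$ by covering. So we may assume that $\Omega$ is star-shaped with respect to a ball centred at $0$. Then $\delta(\lambda z)\asymp1-\lambda$ for $z\in\partial\Omega$ and $0<\lambda<1$.

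\smallskip\noindent\emph{Step 2: a harmonic function comparable to $\Phi/\delta$.}
Let $G=\G(0,\cdot)$, extended by zero. For $\lambda>1$, the function $G_\lambda=\lambda^{n-2\gamma}G(\lambda\,\cdot)$ is the Green function of $\Omega/\lambda\subset\Omega$ with pole $0$. So $G-G_\lambda$ is nonnegative, and it is $\gamma$-harmonic in $\Omega/\lambda$, since the singularities cancel. Near $\partial\Omega$ we have $|\nabla G|\le CG/\delta\le C\delta^{a-1}$ by \cite{BKN}, so $G$ is of class $W^{1,1}$ across $\partial\Omega$. Hence
\[
W:=\lim_{\lambda\downarrow1}\frac{G-G_\lambda}{\lambda-1}=(2\gamma-n)G-x\cdot\nabla G
\]
exists in $L^1(\R^n)$. It is nonnegative, $\gamma$-harmonic in $\Omega$ and zero outside, and $W\le C\Phi/\delta$. For $z\in\partial\Omega$ and $0<\lambda<\lambda'<1$,
\begin{equation}\label{eq:ray}
\lambda^{n-2\gamma}G(\lambda z)-(\lambda')^{n-2\gamma}G(\lambda'z)=\int_\lambda^{\lambda'}\tau^{n-2\gamma-1}W(\tau z)\,d\tau.
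\end{equation}
Take $\lambda\ge\frac12$ and $1-\lambda'=\ee(1-\lambda)$. By \eqref{H1}, $G(\lambda'z)\le C\ee^aG(\lambda z)$. So for a small fixed $\ee$ the left-hand side is at least $c\,\Phi(\lambda z)$. By the Harnack inequality, the right-hand side is at most $C(1-\lambda)W(\lambda z)$. Using Harnack's inequality again in the interior, we conclude that $W\asymp\Phi/\delta$ in $\Omega$.

\smallskip\noindent\emph{Step 3: its boundary measure.}
By the Martin representation theorem \cite{Bog99}, there is a finite measure $\nu\ge0$ on $\partial\Omega$ such that $W(x)=\int\M(x,\zeta)\,d\nu(\zeta)$. Let $d=|x-\zeta|$. By \eqref{eq:heat} and \eqref{H1}, for $r\le R$,
\begin{equation}\label{eq:dom}
r^{2\gamma}q_r(x,\zeta)\le C\,d^{2\gamma-n}\Phi_d(\zeta)^{-2}\min\big\{(r/d)^{4\gamma-2b},(r/d)^{2\gamma-n}\big\}.
\end{equation}
Since $b<2\gamma<n$, this and the lower bound for $d\le r\le2d$ give the known estimate $\M(x,\zeta)\asymp d^{2\gamma-n}\Phi(x)\Phi_d(\zeta)^{-2}$. We claim that
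\begin{equation}\label{eq:nu}
\nu(\Delta(z,r))\asymp r^{n-1}k_r(z)^2,\qquad z\in\partial\Omega,\quad r\le R.
\end{equation}
The upper bound follows by evaluating $W$ in a corkscrew ball for $(z,r)$. Summing it over dyadic annuli, we get
\begin{equation}\label{eq:far}
\int_{|\zeta-z|\ge r}\M(x,\zeta)\,d\nu(\zeta)\le C\,\frac{\Phi(x)}r\qquad\text{if }|x-z|\le r/2.
\end{equation}
Now take $x$ in a corkscrew ball for $(z,\ee r)$, so that $W(x)\ge c\,\Phi(x)/(\ee r)$. For a small fixed $\ee$, the integral in \eqref{eq:far} is at most $W(x)/2$. Hence
\[
\Phi(x)/r\le C\,r^{2\gamma-n}\Phi(x)\Phi_r(z)^{-2}\,\nu(\Delta(z,r)),
\]
which proves \eqref{eq:nu}. By \eqref{eq:nu} and Fubini's theorem,
\begin{equation}\label{eq:L2}
\int_{\Delta(z,r)}k_h^2\,d\sigma\le C\,\nu(\Delta(z,2r))\le C\,r^{n-1}k_r(z)^2,\qquad h\le r.
\end{equation}

\smallskip\noindent\emph{Step 4: the lower bound.}
Since $\ln^+t\le t^2$, Lemma~\ref{lem:log} and \eqref{eq:L2} give
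\[
\fint_{\Delta(z,r)}\ln^-\big(k_h/k_r(z)\big)\,d\sigma\le C,\qquad h\le r\le r_0.
\]
By Jensen's inequality, $\fint_{\Delta(z,r)}k_h\,d\sigma\ge c\,k_r(z)$. Together with \eqref{eq:L2}, this proves the estimates for $k_h$. By Fatou's lemma we also get $\limsup_{h\downarrow0}k_h>0$ almost everywhere.

\smallskip\noindent\emph{Step 5: existence of the limit.}
By the Lebesgue differentiation theorem, almost every flat point $z$ has the following property. The measures $r^{1-n}\nu(z+r\,\cdot)$ converge vaguely to $\theta\,\mathcal H^{n-1}|_{\partial H}$, for some $\theta\in[0,\infty)$. If $\theta=0$, then $k_r(z)\to0$ by \eqref{eq:nu}. By Step 4, $\theta>0$ almost everywhere. Fix a point $z$ with $\theta>0$. By \eqref{eq:nu}, $k_r(z)$ stays between two positive constants.

Let $\xi_r\to\xi\in H$ and $\eta_r\to\eta$, with $z+r\eta_r\in\partial\Omega$. By Lemma~\ref{lem:blowup} and dominated convergence, based on \eqref{eq:dom},
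\[
r^{n-\gamma}k_r(z)\,\M(z+r\xi_r,z+r\eta_r)\longrightarrow C_0\,\xi_n^\gamma\int_0^\infty\rho^{-n}q^H\Big(\frac\xi\rho,\frac\eta\rho\Big)\frac{d\rho}\rho.
\]
By homogeneity, the integral of the limit over $\eta\in\partial H$ is $C_1\xi_n^{\gamma-1}$. The constant $C_1$ is positive, and it is finite by \eqref{eq:qbound}. By \eqref{eq:far}, the region $|\zeta-z|\ge Mr$ contributes at most $C/M$ to $r^{1-\gamma}k_r(z)W(z+r\xi_r)$. Therefore
\[
r^{1-\gamma}k_r(z)\,W(z+r\xi)\longrightarrow\theta\,C_1\,\xi_n^{\gamma-1}\qquad\text{locally uniformly in }H.
\]
Apply \eqref{eq:ray} with $\lambda=1-2r$ and $\lambda'=1-r$, and put $\kappa=-z\cdot\nn>0$. Recall that $G/\Phi\to\M(0,z)$ at $z$. Using Lemma~\ref{lem:blowup}\,a) on the left-hand side, we find
\[
\M(0,z)\,k_r(z)\,\kappa^\gamma(2^\gamma-1)\,r^\gamma=(1+o(1))\,\frac{\theta\,C_1\,\kappa^{\gamma-1}}{k_r(z)}\,\frac{2^\gamma-1}\gamma\,r^\gamma.
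\]
So $k_r(z)^2\to\theta C_1/(\gamma\kappa\M(0,z))$, and $z$ is a Hopf point.

Finally, $k_h\to k$ almost everywhere and $k_h$ is bounded in $L^2(\sigma)$. Hence $k_h\to k$ in $L^1(\sigma)$. The estimates for $k$ follow from this and Fatou's lemma.
\end{proof}

\begin{remark}
By the boundary Harnack principle, the theorem carries over locally to any function $u\ge0$, $u\not\equiv0$ in $\Omega$, that is $\gamma$-harmonic in $\Omega\cap B$, continuous in the ball $B$ and zero in $B\setminus\Omega$. In particular, $u/\delta^\gamma$ has a finite and positive nontangential limit almost everywhere on $\partial\Omega\cap B$.
\end{remark}

\section{Boundary behaviour in the interior problem}\label{sec:interior}

\subsection{Range of exponents}

For $\beta>-1-\gamma$ let $d\mu_\beta=\Phi\,\delta^\beta\,dy$ on $\Omega$. When $\Phi$ is the eigenfunction, we also put $d\mu_{-1-\gamma}=k\,d\sigma$ on $\partial\Omega$.

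\begin{lemma}\label{lem:mass}
Assume \eqref{H1} and \eqref{H2}. Then $\int_\Omega\Phi\,\delta^\beta=\infty$ for $\beta\le-1-\gamma$. For $\beta>-1-\gamma$, $z\in\partial\Omega$ and $h\le r\le R$,
\begin{equation}\label{eq:layer}
\mu_\beta\big(B(z,r)\cap\{\delta<h\}\big)\le C\,(h/r)^{1+\gamma+\beta}\,r^{n+\beta}\,\Phi_r(z).
\end{equation}
If $-1-\gamma<\beta<N$, $x\in\Omega$ and $r\le R$, then
\begin{equation}\label{eq:T}
T_r(x):=\int\frac{r^{-n}}{\Phi_r(y)}\Big(1+\frac{|x-y|}r\Big)^{-n-N}d\mu_\beta(y)\le C\,(r+\delta(x))^\beta.
\end{equation}
If moreover $\delta(x)\le M_0r$, the region $|y-x|>Mr$ contributes at most $C_{M_0}M^{\beta_+-N}r^\beta$ to $T_r(x)$. For the eigenfunction, both bounds on $T_r$ also hold for $\beta=-1-\gamma$.
\end{lemma}

\begin{proof}
In a chart where $\Omega$ is the epigraph of $\varphi$, consider the point $(y',\varphi(y')+t)$. There $\delta\asymp t$ and, by \eqref{H1}, $\Phi\asymp t^\gamma k_t(y',\varphi(y'))$. By \eqref{H2}, the integral of $\Phi\delta^\beta$ over a box of width $r$ and height $h$ based at $z$ is comparable to
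\[
r^{n-1}k_r(z)\int_0^ht^{\beta+\gamma}\,dt.
\]
This gives the divergence and, after a covering when $r$ is not small, \eqref{eq:layer}. It follows that
\[
\mu_\beta(B(y,r))\le C\,r^n(r+\delta(y))^\beta\,\Phi_r(y),\qquad y\in\overline\Omega;
\]
when $\delta(y)>2r$ this is immediate from \eqref{H1}. For $\beta=-1-\gamma$ the same bound follows from Theorem~\ref{thm:hopf}. The integrand in \eqref{eq:T} varies by a bounded factor on balls of radius $r$. Averaging over such balls gives
\[
T_r(x)\le C\int_\Omega r^{-n}\Big(1+\frac{|x-y|}r\Big)^{-n-N}(r+\delta(y))^\beta\,dy,
\]
and likewise for the region $|y-x|>Mr$, with $M-1$ in place of $M$.

Suppose that $\beta\ge0$ or $\delta(x)\le M_0r$. Then $(r+\delta(y))^\beta\le C(r+\delta(x))^\beta(1+|x-y|/r)^{\beta_+}$, and both claims follow.

It remains to consider $\beta<0$ and $d=\delta(x)>2r$. The region $\delta(y)>d/2$ contributes at most $Cd^\beta$. In the remaining region we have $|x-y|\ge d/2$ and
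\[
(r+\delta(y))^\beta\le d^{\beta+1+\gamma}(r+\delta(y))^{-1-\gamma}.
\]
Since $\Omega$ is Lipschitz, $\int_{\Omega\cap B(x,\rho)}(r+\delta)^{-1-\gamma}\le C\rho^{n-1}r^{-\gamma}$. Summing over dyadic $\rho\ge d/2$, this region contributes at most $Cd^\beta(r/d)^{N-\gamma}\le Cd^\beta$.
\end{proof}

\begin{theorem}\label{thm:range}
Let $\Omega$ be a bounded Lipschitz domain, and let $(\G,\Phi)$ satisfy \eqref{H1}--\eqref{H3}. This is the case for all the operators \eqref{eq:L}. Then
\[
\Green(\delta^\beta)\equiv+\infty\quad\text{if }\beta\le-1-\gamma,\qquad\Green(\delta^\beta)\asymp U_\beta\ \text{ in }\Omega\quad\text{if }\beta>-1-\gamma,
\]
with $U_\beta$ as in \eqref{eq:U}. Moreover, $U_\beta\asymp\delta^{\beta+2s}$ if $\beta+2s<a$, and $U_\beta\asymp\Phi$ if $\beta+2s>b$.
\end{theorem}

\begin{proof}
The operators \eqref{eq:L} satisfy the hypotheses by Proposition~\ref{prop:known} and Theorem~\ref{thm:hopf}. The last two estimates follow from \eqref{H1}, and so does the bound $U_\beta\ge c\,\delta^{\beta+2s}$.

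For fixed $x$, \eqref{H3} gives $\G(x,y)\ge c_x\Phi(y)$ for $y$ near $\partial\Omega$. The divergence for $\beta\le-1-\gamma$ then follows from Lemma~\ref{lem:mass}.

Let $\beta>-1-\gamma$ and $r=2^j\delta(x)\le R$, with $j\ge0$. On a corkscrew ball for $(x,r)$ we have $\delta(y)\asymp|x-y|\asymp r$ and $\G(x,y)\ge c\,r^{2s-n}\Phi(x)/\Phi_r(x)$. These balls have bounded overlap, so summing over $j$ gives $\Green(\delta^\beta)\ge c\,U_\beta$.

For the upper bound, assume first that $\beta<N$. By \eqref{H3} and \eqref{eq:T},
\[
\Green(\delta^\beta)(x)\le C\int_0^Rr^{2s}\,\frac{\Phi(x)}{\Phi_r(x)}\,(r+\delta(x))^\beta\,\frac{dr}r\le C\,\delta(x)^{\beta+2s}+C\,U_\beta(x)\le C\,U_\beta(x).
\]
If $\beta\ge N$, then $\Green(\delta^\beta)\le C\,\Green(\delta^b)\le C\,U_b\asymp\Phi\asymp U_\beta$.
\end{proof}

\begin{remark}
Assume \eqref{eq:K} and take $\Phi=\delta^\gamma$, so that $\Phi_r\asymp(\delta+r)^\gamma$. Then \eqref{H1} holds with $a=b=\gamma$, and \eqref{H2} is trivial. Since $|\delta(x)-\delta(y)|\le|x-y|$, condition \eqref{eq:K} is equivalent to $\G\asymp\K_{|x-y|}$, which implies \eqref{H3}. Computing $U_\beta$ gives \eqref{eq:AGV}, including the logarithmic case.
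\end{remark}

\subsection{Exact rates}

We return to the operators \eqref{eq:L}. Fix $g\in C(\overline\Omega)$ and $-1-\gamma\le\beta<N$, and put
\begin{equation}\label{eq:w}
u(x)=\int\M(x,\cdot)\,g\,d\mu_\beta=C_0\int_0^\infty r^{2s}w_r(x)\,\frac{dr}r,\qquad w_r(x)=\Phi(x)\int q_r(x,\cdot)\,g\,d\mu_\beta.
\end{equation}
For $\beta>-1-\gamma$ we have $u=\Green(g\delta^\beta)$. The range $r>R$ contributes $O(\Phi(x))$ to $u(x)$. By \eqref{eq:heat} and \eqref{eq:T},
\begin{equation}\label{eq:wbound}
|w_r(x)|\le C\,\frac{\Phi(x)}{\Phi_r(x)}\,(r+\delta(x))^\beta,\qquad r\le R.
\end{equation}
Define
\[
F_\beta(t)=\int_0^\infty\qq(t,y)\,y^{\beta+\gamma}\,dy\quad\text{if }\beta>-1-\gamma,\qquad F_{-1-\gamma}(t)=\qq(t,0).
\]

\begin{lemma}\label{lem:constants}
Let $\gamma>s-\frac12$. Then
\[
C_0\int_0^\infty\rho^{2s+\beta-\gamma}F_\beta(1/\rho)\,\frac{d\rho}\rho=
\begin{cases}c(\beta)&\text{if }-1-\gamma<\beta<\gamma-2s,\\ K&\text{if }\beta=-1-\gamma.\end{cases}
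\]
Moreover $K=C_0F_{\gamma-2s}(0)\in(0,\infty)$.
\end{lemma}

This computation on the half-line is carried out in Appendix~\ref{app:constants}.

\begin{lemma}\label{lem:w}
Let $z$ be flat. If $\beta=-1-\gamma$, assume also that $z$ is a Hopf point and that $r^{1-n}\mu_\beta(z+r\,\cdot)\to k(z)\,\mathcal H^{n-1}|_{\partial H}$ vaguely, which is true for almost every $z$. If $r\downarrow0$ and $x=z+r\xi_r\in\Omega$ with $\xi_r\to\xi$, then
\[
r^{-\beta}\,\frac{\Phi_r(z)}{\Phi(x)}\,w_r(x)\longrightarrow g(z)\,F_\beta(\xi_n).
\]
\end{lemma}

\begin{proof}
Consider the measures $\mu_\beta(z+r\,\cdot)/(r^{n+\beta}\Phi_r(z))$. If $\beta=-1-\gamma$, they converge vaguely to $\mathcal H^{n-1}|_{\partial H}$ by assumption. If $\beta>-1-\gamma$, they converge vaguely to $\eta_n^{\beta+\gamma}d\eta$ on $H$. Indeed, the densities converge locally uniformly in $H$ by Lemma~\ref{lem:blowup}\,a), and by \eqref{eq:layer} no mass accumulates on $\partial H$.

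Lemma~\ref{lem:blowup}\,b) now gives the limit of the integral in \eqref{eq:w} over $B(z,Mr)$. By Lemma~\ref{lem:mass}, the rest is $O(M^{\beta_+-N})$ after normalisation. Let $M\uparrow\infty$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $\Omega$ be a bounded Lipschitz domain and let $\Ls$ be as in \eqref{eq:L}. Let $f=g\,\delta^\beta$ with $g\in C(\overline\Omega)$ and $\beta>-1-\gamma$. Then the nontangential limits \eqref{eq:exact} hold at every Hopf point, and hence almost everywhere. The first of them holds at every flat point.
\end{theorem}

\begin{proof}
Let $x\to z$ nontangentially and put $d=\delta(x)$. It is enough to consider sequences along which $(x-z)/d$ converges. The normal component of the limit is then $1$. Note that $\Phi_r(x)\asymp\Phi_r(z)$ for $r\ge d$.

\smallskip\noindent\emph{The case $\beta<\gamma-2s$.}
Substitute $r=\rho d$ in \eqref{eq:w}. For fixed $\rho$ we have $\Phi(x)/\Phi_{\rho d}(z)\to\rho^{-\gamma}$, so Lemma~\ref{lem:w} gives
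\[
d^{-\beta}w_{\rho d}(x)\longrightarrow g(z)\,\rho^{\beta-\gamma}F_\beta(1/\rho).
\]
Fix $0<\ee<\gamma-2s-\beta$. By \eqref{eq:wbound} and \eqref{eq:potter}, for $\rho d\le R$,
\[
\rho^{2s}d^{-\beta}|w_{\rho d}(x)|\le C\rho^{2s}(1+\rho)^{\beta-\gamma+\ee},
\]
which is integrable with respect to $d\rho/\rho$. The range $r>R$ contributes $O(d^{\gamma-\ee})=o(d^{\beta+2s})$. Dominated convergence and Lemma~\ref{lem:constants} give $u(x)/d^{\beta+2s}\to c(\beta)g(z)$.

\smallskip
In the other two cases $z$ is a Hopf point. We may assume $\beta<N$, by absorbing a positive power of $\delta$ into $g$. By \eqref{eq:wbound}, the range $r<d$ contributes $O(d^{\beta+2s})$ to $u(x)$, and
\begin{equation}\label{eq:mid}
r^{2s}|w_r(x)|/\Phi(x)\le C\,r^{\beta+2s-\gamma},\qquad d\le r\le R.
\end{equation}

\smallskip\noindent\emph{The case $\beta=\gamma-2s$.}
By Lemma~\ref{lem:w} with $\xi=0$, the quantity $r^{2s}w_r(x)/\Phi(x)$ tends to $g(z)F_\beta(0)/k(z)$ as $r\to0$ and $d/r\to0$. By \eqref{eq:mid}, for any fixed $M$ the scales outside $Md<r<1/M$ contribute only $O(d^\gamma)$ to $u(x)$. Hence $u(x)/(\Phi(x)|\!\ln d|)\to C_0F_\beta(0)g(z)/k(z)$. It remains to use $\Phi(x)/d^\gamma\to k(z)$ and Lemma~\ref{lem:constants}.

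\smallskip\noindent\emph{The case $\beta>\gamma-2s$.}
By \eqref{eq:mid}, the continuity of $q_r$ and dominated convergence,
\[
\frac{u(x)}{\Phi(x)}\longrightarrow C_0\int_0^\infty r^{2s}\int q_r(z,\cdot)\,g\,d\mu_\beta\,\frac{dr}r=\int_\Omega\M(y,z)f(y)\,dy.
\]
Multiplying by $k(z)$ completes the proof.
\end{proof}

\begin{remark}\label{rem:smooth}
If $\Omega$ is of class $C^1$, then \eqref{eq:sandwich} holds uniformly in $z$. So the proofs of Lemmas~\ref{lem:blowup} and \ref{lem:w} allow $z$ to vary with $r$, and \eqref{eq:potter} is uniform in $z$. Taking for $z$ a boundary point nearest to $x$, we get the first limit in \eqref{eq:exact} at every boundary point and for any approach. If $\Omega$ is of class $C^{1,1}$, then $\Phi/\delta^\gamma$ is positive and continuous on $\overline\Omega$; see \cite{RS} for $\gamma<1$. In that case the same argument applies to all the limits in \eqref{eq:exact}, and to the one in Theorem~\ref{thm:large}\,c) below.
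\end{remark}

\subsection{Sharpness}

\begin{remark}\label{rem:corner}
Suppose that near $z$ the domain is a circular cone with vertex $z$, other than a half-space. Then $\Phi_r(z)\asymp r^\kappa$ with $\kappa\ne\gamma$; see \cite{BB}. By \eqref{eq:U}, along the axis $\Green(\delta^\beta)\asymp\delta^{\kappa\wedge(\beta+2s)}$ for $\beta+2s\ne\kappa$. So \eqref{eq:AGV} cannot hold uniformly for all $\beta$ in Lipschitz domains, and \eqref{eq:exact} cannot hold at every point.
\end{remark}

\begin{proposition}\label{prop:holder}
Let $\Ls$ be the RFL, with $\gamma=s<1$, and let $0<\alpha<1$. There is a bounded $C^{0,\alpha}$ domain $\Omega$ such that $\Green(\delta^\beta)=+\infty$ on an open subset of $\Omega$ for every $\beta<-2s-\alpha(1-s)$. This range contains exponents larger than $-1-s$.
\end{proposition}

\begin{proof}
Let $\Omega_0\subset\{x_n>0\}$ be a smooth bounded domain whose boundary contains $[-1,2]^{n-1}\times\{0\}$. Let $t_j=2^{-j^2}$ for $j\ge1$. Define
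\[
\psi(x_1)=t_j^\alpha\dist(x_1/t_j,\mathbb Z)\qquad\text{for }2^{-j}\le x_1\le2^{1-j},
\]
and $\psi=0$ elsewhere. Then $\psi\in C^{0,\alpha}$. Let $0\le\chi\le1$ be a smooth function of $(x_2,\dots,x_{n-1})$, equal to $1$ on $[0,1]^{n-2}$ and supported in $(-1,2)^{n-2}$; if $n=2$, let $\chi=1$. Take $\Omega=\Omega_0\cup\{-\psi\chi<x_n\le0\}$.

The teeth of the $j$-th generation have width $t_j$ and depth $t_j^\alpha/2$. For large $j$, they contain a set $E_j$ with $|E_j|\asymp2^{-j}t_j^\alpha$ on which $\delta\asymp t_j$. Fix $x\in\Omega_0$ and let $y=(y',y_n)\in E_j$. On the ball $B$ of centre $(y',2t_j^\alpha)$ and radius $t_j^\alpha$, comparison with the Green function of $\Omega_0$ gives $\G(x,\cdot)\ge c_xt_j^{\alpha s}$. The Poisson kernel of $B(y,\delta(y)/2)$ at $y$ is at least $c\,\delta(y)^{2s}|y-\xi|^{-n-2s}$. Since $\G(x,\cdot)$ is nonnegative and $s$-harmonic near $y$,
\[
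\G(x,y)\ge c\,t_j^{2s}\int_B\frac{\G(x,\xi)}{|y-\xi|^{n+2s}}\,d\xi\ge c_x\,t_j^{2s-\alpha s}.
\]
Thus $\Green(\delta^\beta)(x)\ge c_x\sum_{j\ge j_0}2^{-j}t_j^{\beta+2s+\alpha(1-s)}=\infty$.
\end{proof}

\section{Limit of the interior theory: large solutions}\label{sec:large}

For $g\in C(\overline\Omega)$ define
\[
\Martin(g)(x)=\int_{\partial\Omega}D_\gamma\G(z,x)\,g(z)\,d\sigma(z),\qquad u^\star=\Martin(1).
\]
This is the function $u$ of \eqref{eq:w} with $\beta=-1-\gamma$. By Lemma~\ref{lem:continuity} and Fubini's theorem, it satisfies
\[
\int_\Omega\Martin(g)\,\psi=\int_{\partial\Omega}g\,D_\gamma[\Green(\psi)]\,d\sigma\qquad\text{for all }\psi\in L^\infty_c(\Omega),
\]
where $D_\gamma[\Green(\psi)]$ is the nontangential limit of $\Green(\psi)/\delta^\gamma$. This is the weak-dual formulation of the $\Ls$-harmonic problem in \cite{AGV}.

\begin{theorem}\label{thm:large}
Let $\Omega$ be a bounded Lipschitz domain, let $\Ls$ be as in \eqref{eq:L}, and let $g\in C(\overline\Omega)$.
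\begin{enumerate}[\rm a)]
\item $\ee\,\Green(g\,\delta^{-1-\gamma+\ee})\to\Martin(g)$ pointwise in $\Omega$ as $\ee\downarrow0$.
\item $u^\star\asymp U_{-1-\gamma}$ in $\Omega$. In particular $u^\star\asymp\delta^{2s-\gamma-1}$ if $\gamma\ge2s-1$, which includes the RFL, the SFL and the interpolated operators.
\item If $\gamma>s-\frac12$, then for almost every $z\in\partial\Omega$
\[
\frac{\Martin(g)(x)}{\delta(x)^{2s-\gamma-1}}\longrightarrow K\,g(z)\qquad\text{as }x\to z\text{ nontangentially}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
a) Compact subsets of $\Omega$ contribute $O(\ee)$, and $\M(x,\cdot)g$ is continuous near $\partial\Omega$. So it suffices to show that $\ee\,\Phi\,\delta^{-1-\gamma+\ee}dy\rightharpoonup k\,d\sigma$. In a chart, at the point $(y',\varphi(y')+t)$, this density equals
\[
\ee\,t^{\ee-1}\,(t/\delta)^{1-\ee}\,\Phi/\delta^\gamma.
\]
As $t\downarrow0$, the bounded ratio $t/\delta$ tends to $\sqrt{1+|\nabla\varphi|^2}$ almost everywhere. By Theorem~\ref{thm:hopf}, $\Phi/\delta^\gamma$ tends to $k$ almost everywhere and is bounded in $L^2(dy')$, so it converges in $L^1(dy')$. Since $\ee t^{\ee-1}dt$ tends to the Dirac mass at $0$, the claim follows.

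b) The upper bound follows by integrating \eqref{eq:wbound}, as in Theorem~\ref{thm:range}. For the lower bound, let $z$ be a boundary point nearest to $x$, and let $\delta(x)\le r\le R$. By Proposition~\ref{prop:known} and Theorem~\ref{thm:hopf}, with $g=1$,
\[
w_r(x)\ge c\,\frac{\Phi(x)}{r^n\,\Phi_r(x)^2}\int_{\Delta(z,r)}k\,d\sigma\ge c\,\frac{\Phi(x)}{\Phi_r(x)}\,r^{-1-\gamma}.
\]
Now integrate in $r$. If $\gamma\ge2s-1$, then $2s-\gamma-1\le0<a$, and \eqref{H1} gives $U_{-1-\gamma}\asymp\delta^{2s-\gamma-1}$.

c) We have $-1-\gamma<\gamma-2s$. The first case of the proof of Theorem~\ref{thm:exact} uses only \eqref{eq:wbound} and Lemmas~\ref{lem:constants} and \ref{lem:w}. All three hold for $\beta=-1-\gamma$ at almost every $z$.
\end{proof}

\section{Comments and open problems}

\begin{enumerate}
\item Let $\gamma>2s-1$. Item 6 of \cite[Section 5]{AGV} asks for a datum $f$ such that $\Green(f)$ takes prescribed boundary values $g$. For continuous $g$, Theorem~\ref{thm:exact} shows that $f=g\,\delta^{-2s}/c(-2s)$ works. The values are attained almost everywhere in Lipschitz domains, and everywhere in $C^1$ domains.

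\item Condition \eqref{eq:K} alone cannot give limits, since it allows oscillating factors in the kernel. This is why Theorem~\ref{thm:exact}, unlike Theorem~\ref{thm:range}, concerns a concrete family of operators.

\item The censored fractional Laplacian is not of the form \eqref{eq:L}. It is covered by Theorem~\ref{thm:range} where \eqref{eq:K} is known, and we prove nothing about it in general Lipschitz domains. For it $\gamma=2s-1$, so the range of exponents that produce blow-up in \eqref{eq:AGV} is empty.

\item The square estimate of \cite{CFR} also holds for anisotropic stable operators. Our proof of Lemma~\ref{lem:log} uses the extension problem, and we do not know whether Theorem~\ref{thm:hopf} holds for these operators.
\end{enumerate}

\appendix

\section{The half-line constants: proof of Lemma~\ref{lem:constants}}\label{app:constants}

Fix $\gamma$, and let $s$ range over $(0,\gamma+\frac12)$. The analogue of the kernel \eqref{eq:L} on the half-line is
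\[
\fg_s(x,y)=C_0\,(xy)^\gamma\int_0^\infty\rho^{2s-1-2\gamma}\,\qq(x/\rho,y/\rho)\,\frac{d\rho}\rho.
\]
It is symmetric and homogeneous of degree $2s-1$. By Tonelli's theorem and \eqref{eq:qbound}, for $-1-\gamma<\beta<\gamma-2s$,
\[
c_s(\beta):=\int_0^\infty\fg_s(1,y)\,y^\beta\,dy=C_0\int_0^\infty\rho^{2s+\beta-\gamma}F_\beta(1/\rho)\,\frac{d\rho}\rho<\infty.
\]
By \eqref{eq:qbound} and dominated convergence,
\[
\lim_{y\downarrow0}\frac{\fg_s(1,y)}{y^\gamma}=C_0\int_0^\infty\rho^{2s-1-2\gamma}\,\qq(1/\rho,0)\,\frac{d\rho}\rho\in(0,\infty).
\]
The right-hand side is the integral of the lemma for $\beta=-1-\gamma$. The substitution $y=1/\rho$ shows that it equals $C_0F_{\gamma-2s}(0)$. The left-hand side equals $\lim_{\ee\downarrow0}\ee\,c_s(-1-\gamma+\ee)$. So it only remains to prove that $c_s=\tilde c_s$, where $\tilde c_s$ denotes the right-hand side of \eqref{eq:c}.

Both functions are holomorphic in the strip $S_s=\{-1-\gamma<\operatorname{Re}\beta<\gamma-2s\}$. On closed substrips, $c_s$ is bounded. On such substrips we also have $|\tilde c_s(\beta)|\asymp(1+|\operatorname{Im}\beta|)^{-2s}$. Indeed, with $\tau=\operatorname{Im}\beta$, the real part of the integral in \eqref{eq:c} differs by a bounded amount from
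\[
2s\int_0^\infty e^{-t}(\cos\tau t-1)\,\frac{dt}t=-s\ln(1+\tau^2).
\]
Hence $\varrho_s=c_s/\tilde c_s$ is holomorphic in $S_s$, with polynomial growth on closed substrips.

The semigroup property gives $c_{s+s'}(\beta)=c_s(\beta)\,c_{s'}(\beta+2s)$ on $S_{s+s'}$. The same identity for $\tilde c$ is immediate from \eqref{eq:c}, so it also holds for $\varrho$.

For $s=\gamma$, the Green function of the half-line is \cite{Ray}
\[
\fg_\gamma(x,y)=\frac1{\Gamma(\gamma)^2}\int_0^{x\wedge y}(x-t)^{\gamma-1}(y-t)^{\gamma-1}\,dt.
\]
Two Beta integrals show that $c_\gamma$ is given by \eqref{eq:cRFL}. So is $\tilde c_\gamma$, by Malmst\'en's formula
\[
\ln\frac{\Gamma(x)}{\Gamma(x+\gamma)}=\int_0^\infty\Big[\frac{e^{-xt}(1-e^{-\gamma t})}{1-e^{-t}}-\gamma e^{-t}\Big]\frac{dt}t.
\]
Thus $\varrho_\gamma\equiv1$.

For $s<\frac12$ the strip $S_{s+\gamma}$ is not empty, and on it $\varrho_s(\beta)=\varrho_{s+\gamma}(\beta)=\varrho_s(\beta+2\gamma)$. So $\varrho_s$ extends to a periodic entire function of polynomial growth, which must be constant. By the product identity, $\varrho_s$ is then a positive constant for every $s$, and $\varrho_{s+s'}=\varrho_s\varrho_{s'}$. It depends measurably on $s$ and $\varrho_\gamma=1$. Hence $\varrho_s=1$ for all $s$.\qed

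\section{Proof of Lemma~\ref{lem:log}}\label{app:log}

We test the extension problem of Caffarelli and Silvestre \cite{CS} with the reciprocal of the solution. Logarithmic test functions were used for Green functions of second order operators by Feneuil, Li and Mayboroda \cite{FLM}. Our change of variables is a variant of the Dahlberg--Kenig--Stein map; see \cite{KP}.

Let $r\le r_0$ and put $u=\Phi(z+r\,\cdot)/\Phi_r(z)$. Choose $r_0$ small. Then, after a rotation, the rescaled domain coincides in a large ball with the epigraph of a $\Lambda$-Lipschitz function $\varphi:\R^{n-1}\to\R$ with $\varphi(0)=0$. In the rescaled domain, $u$ is smooth and $(-\Delta)^\gamma u\ge0$. For $y\in\R^{n-1}$ let
\[
\ell_\rho(y)=\rho^{-\gamma}\sup_{B((y,\varphi(y)),\rho)}u.
\]
This is the value of $k_{\rho r}/k_r(z)$ at the corresponding boundary point. Fix a smooth function $0\le\chi\le1$, equal to $1$ on $\{|y|\le1\}$ and supported in $\{|y|<2\}$. We shall prove that
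\begin{equation}\label{eq:goal}
\int\chi^2\ln\ell_h\,dy\ge-C,\qquad0<h\le1,
\end{equation}
which implies the lemma. For $h\ge\frac12$ this follows from \eqref{H1}, so let $h<\frac12$. All constants below are independent of $z$, $r$ and $h$.

\smallskip\noindent\emph{Step 1: smoothing the graph.}
For $\psi\in C_c^\infty(\R^{n-1})$ write $\psi_\rho=\rho^{1-n}\psi(\cdot/\rho)$. Fix an even function $P^0\ge0$ in $C_c^\infty(B(0,1))$ with integral $1$. For a large number $m_0$, let
\[
P=\frac1{m_0}\int_{e^{-2m_0}}^{e^{-m_0}}P^0_\tau\,\frac{d\tau}\tau.
\]
Define the following functions of $(y,\rho)$:
\[
\bar\varphi=P_\rho*\varphi,\qquad\pp=\nabla_y\bar\varphi,\qquad J=\sqrt{1+|\pp|^2},\qquad Z=\big(\partial_\rho\bar\varphi,\ \rho\,\partial_\rho\pp,\ \rho\nabla_y\pp\big).
\]
Then $|\pp|\le\Lambda$, $|\partial_\rho\bar\varphi|\le e^{-m_0}\Lambda$ and $|\rho\,\partial_\rho\pp|\le2\Lambda/m_0$. We fix $m_0$ so that the last two bounds are at most $\frac14$. In particular $|\bar\varphi-\varphi|\le\rho/4$, and $Z$ is bounded.

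Each component of $Z$ is a finite sum of terms $\psi_\rho*\partial_i\varphi$, with $\psi\in C_c^\infty$ and $\int\psi=0$. For $\partial_\rho\bar\varphi$ this uses that $P$ is even. By Plancherel's theorem, any such term satisfies
\begin{equation}\label{eq:carleson}
\int_0^2\int_{|y|<2}|\psi_\rho*\partial_i\varphi|^2\,dy\,\frac{d\rho}\rho\le C.
\end{equation}
A test function with integral zero is the divergence of a test vector field. So each component of $Z$ is also a finite sum of terms $\rho\,\partial_{y_j}F$, where $F=\tilde\psi_\rho*\partial_i\varphi$ and $\tilde\psi\in C_c^\infty$. The components of $\rho\nabla_{y,\rho}F$ are again of the type in \eqref{eq:carleson}.

We shall use the following identity. It holds for smooth $E,F$, with $E$ compactly supported in $\{\rho>0\}$, and follows by integrating by parts first in $\rho$ and then in $y_j$:
\begin{equation}\label{eq:parts}
\iint E\,\partial_{y_j}F\,dy\,d\rho=\iint\big(\rho\,\partial_{y_j}E\;\rho\,\partial_\rho F-\rho\,\partial_\rho E\;\rho\,\partial_{y_j}F\big)\,dy\,\frac{d\rho}\rho.
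\end{equation}

\smallskip\noindent\emph{Step 2: flattening the extension.}
For $\zeta>0$ let
\[
V(x,\zeta)=c_{n,\gamma}\int_{\R^n}\frac{\zeta^{2\gamma}\,u(\xi)}{(|x-\xi|^2+\zeta^2)^{n/2+\gamma}}\,d\xi,
\]
where the kernel has integral $1$. By \cite{CS}, $\operatorname{div}(\zeta^{1-2\gamma}\nabla V)=0$. Above the domain, $-\zeta^{1-2\gamma}\partial_\zeta V$ tends locally uniformly to a positive multiple of $(-\Delta)^\gamma u\ge0$ as $\zeta\downarrow0$. Above the exterior of the domain, $V$ is $\zeta^{2\gamma}$ times a smooth positive function.

In the half-plane $\{(t,\zeta):\zeta\ge0\}$ use polar coordinates $t=\rho\cos\omega$, $\zeta=\rho\sin\omega$, with unit vectors $e_\rho,e_\omega$. Define
\[
T(y,t,\zeta)=(y,X,\zeta),\qquad X=\bar\varphi(y,\rho)+t\,J(y,\rho).
\]
With $e=\partial_\rho\bar\varphi+\cos\omega\;\rho\,\partial_\rho J$ we have $|e|\le\frac12$ and
\[
X_t=J+e\cos\omega\ge\tfrac12,\qquad X_\zeta=e\sin\omega,\qquad\nabla_yX=\pp+\cos\omega\;\rho\nabla_yJ.
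\]
So $T$ is a bi-Lipschitz map of the closed upper half-space onto itself, smooth where $\rho>0$. It sends $\{\zeta=0,\ t>0\}$ onto the epigraph.

In the new variables, the Dirichlet form with weight $\zeta^{1-2\gamma}$ has the symmetric, uniformly elliptic matrix $\A$ given by
\[
\A\xi\cdot\xi=X_t\bigg[\Big|\xi_y-\frac{\nabla_yX}{X_t}\,\xi_t\Big|^2+\frac{\xi_t^2}{X_t^2}+\Big(\xi_\zeta-\frac{X_\zeta}{X_t}\,\xi_t\Big)^2\bigg].
\]
This is a smooth function of $(\omega,\pp,Z)$ on the set allowed by the bounds of Step 1. Let $\A_0$ be its value at $Z=0$. Since $J^2=1+|\pp|^2$,
\begin{equation}\label{eq:frozen}
J^{-1}\A_0\,\xi=\xi-(\xi_t\,\pp/J,\,0,\,0)\qquad\text{whenever }\xi_y=0.
\end{equation}

Let $\tilde V=V\circ T$. Let $\phi=\rho^\gamma\cos^{2\gamma}(\omega/2)$, which is the extension of $t_+^\gamma$, and put $v=\ln(\tilde V/\phi)$. We claim that
\begin{equation}\label{eq:v}
v=\ln\ell_\rho(y)+O(1)\qquad\text{for }|y|\le2,\ \rho\le2.
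\end{equation}
Let $x=(y,X)$ and $S=\rho^\gamma\ell_\rho(y)$. By \eqref{eq:growth}, $u(\xi)\le CS(1+|\xi-x|/\rho)^b$ with $b<2\gamma$. Hence $V(x,\zeta)\le CS$. Integrating over a corkscrew ball gives $V(x,\zeta)\ge cS(\zeta/\rho)^{2\gamma}$. If $t\le-\rho/2$, then $u$ vanishes on $B(x,c\rho)$, and the upper bound improves to $CS(\zeta/\rho)^{2\gamma}$. If $t\ge\rho/2$, then $u\ge cS$ on $B(x,c\rho)$, and the lower bound improves to $cS$. In all cases $\tilde V\asymp S\cos^{2\gamma}(\omega/2)$, which is \eqref{eq:v}.

\smallskip\noindent\emph{Step 3: the test function.}
Let $\eta(\rho)$ be a smooth cutoff supported in $[h,2]$, with $|\rho\,\eta'|\le C$. We take it to increase from $0$ to $1$ on $[h,2h]$, to equal $1$ on $[2h,1]$, and to decrease to $0$ on $[1,2]$. Put
\[
\vartheta=\chi(y)\,\eta(\rho),\qquad m=\frac{\vartheta^2}{\rho J},\qquad B=\vartheta|Z|+\rho|\nabla\vartheta|.
\]
By \eqref{eq:carleson} and the choice of $\eta$,
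\begin{equation}\label{eq:B}
\iint\big(B^2+\rho|\nabla\vartheta|\big)\,dy\,\frac{d\rho}\rho\le C.
\end{equation}

We test the equation with $m\phi^2/\tilde V=m\phi e^{-v}$ on $\{\zeta>\ee\}$ and let $\ee\downarrow0$. On the side $t<0$ the test function is $O(\zeta^{2\gamma})$, so the boundary term tends to zero. On the side $t>0$ its limit is nonnegative. On the support of $\vartheta$, the gradients of $\tilde V$, $\phi$, $v$ and the test function are $O(1+\zeta^{2\gamma-1})$, so all the integrals below are finite. We get
\[
0\le\int\zeta^{1-2\gamma}\,\A(\nabla\phi+\phi\nabla v)\cdot\big(\nabla(m\phi)-m\phi\nabla v\big).
\]
Expanding, this reads $\mathcal E\le I_1+I_2$, where
\begin{gather*}
\mathcal E=\int\zeta^{1-2\gamma}m\phi^2\,\A\nabla v\cdot\nabla v,\\
I_1=\int\zeta^{1-2\gamma}\A\nabla\phi\cdot\nabla(m\phi),\qquad I_2=\int\zeta^{1-2\gamma}\phi^2\,\A\nabla m\cdot\nabla v.
\end{gather*}
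Introduce the measures
\[
d\Theta=\sin^{1-2\gamma}\omega\,\cos^{4\gamma}(\omega/2)\,d\omega\ \text{ on }(0,\pi),\qquad d\Sigma=dy\,\frac{d\rho}\rho\,d\Theta.
\]
Then $\zeta^{1-2\gamma}\phi^2\,dy\,dt\,d\zeta=\rho^3\,d\Sigma$. In particular $\mathcal E\asymp\int\vartheta^2|\rho\nabla v|^2\,d\Sigma$. We also record that
\begin{equation}\label{eq:gradm}
\rho^2\nabla m=-\frac{\vartheta^2}J\Big(e_\rho+\frac{\rho\nabla J}J\Big)+\frac{2\vartheta}J\,\rho\nabla\vartheta,
\end{equation}
where $\rho\nabla J$ is linear in $Z$.

\smallskip\noindent\emph{Step 4: $I_1$ is bounded.}
Let $\YY=\rho\nabla\phi/\phi=\gamma\big(e_\rho-\tan(\omega/2)\,e_\omega\big)$, so that $|\YY|^2=\gamma^2\cos^{-2}(\omega/2)$. In the variable $\tau=\cos^2(\omega/2)$, the measure $\Theta$ is a multiple of $\tau^\gamma(1-\tau)^{-\gamma}d\tau$. Hence $\Theta$ is finite and $|\YY|^2$ is $\Theta$-integrable. Moreover
\begin{equation}\label{eq:cancel}
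\int_0^\pi\YY\cdot(\YY-e_\rho)\,d\Theta=c\int_0^1\Big(\frac{\gamma^2}\tau-\gamma\Big)\tau^\gamma(1-\tau)^{-\gamma}\,d\tau=0,
\end{equation}
because $\int_0^1\tau^\gamma(1-\tau)^{-\gamma}d\tau=\gamma\int_0^1\tau^{\gamma-1}(1-\tau)^{-\gamma}d\tau$.

By \eqref{eq:gradm} and \eqref{eq:B},
\[
I_1=\iint\vartheta^2\,\mathcal F(\pp,Z)\,dy\,\frac{d\rho}\rho+O(1),\qquad
\mathcal F=\int_0^\pi J^{-1}\A\YY\cdot\Big(\YY-e_\rho-\frac{\rho\nabla J}J\Big)\,d\Theta.
\]
The function $\mathcal F$ is smooth. By \eqref{eq:frozen} and \eqref{eq:cancel}, $\mathcal F(\pp,0)=0$. So $\mathcal F=\mathcal F_1(\pp)\cdot Z+O(|Z|^2)$, with $\mathcal F_1$ smooth. The quadratic part contributes $O(1)$ by \eqref{eq:B}.

By Step 1, the linear part is a finite sum of integrals $\iint E\,\partial_{y_j}F\,dy\,d\rho$. Here $E$ is a component of $\vartheta^2\mathcal F_1(\pp)$, so $|\rho\nabla E|\le CB$, and $\rho\nabla F$ satisfies \eqref{eq:carleson}. By \eqref{eq:parts} and the Cauchy--Schwarz inequality, these integrals are bounded. Thus $|I_1|\le C$.

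\smallskip\noindent\emph{Step 5: conclusion.}
We have $I_2=\int\A(\rho^2\nabla m)\cdot\rho\nabla v\,d\Sigma$. By \eqref{eq:gradm}, \eqref{eq:frozen} and $|\A-\A_0|\le C|Z|$,
\[
I_2=-\int\vartheta^2\,\rho\,\partial_\rho v\,d\Sigma+\int\vartheta^2\cos\omega\;\frac\pp J\cdot\rho\nabla_yv\,d\Sigma+O\Big(\int B\,\vartheta\,|\rho\nabla v|\,d\Sigma\Big).
\]
For each fixed $\omega$, apply \eqref{eq:parts} to the second term, with $E=\vartheta^2\pp_j/J$ and $F=v$. Since $|\rho\nabla E|\le C\vartheta B$, this term is of the same size as the error term. By \eqref{eq:B} and the Cauchy--Schwarz inequality, both are $O(\mathcal E^{1/2})$.

In the first term we integrate by parts in $\rho$. The function $(\eta^2)'$ is nonnegative with integral $1$ on $[h,2h]$, and nonpositive with integral $-1$ on $[1,2]$. By \eqref{eq:v} and \eqref{H1}, $v=\ln\ell_h+O(1)$ on the first interval and $v=O(1)$ on the second. Therefore
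\[
-\int\vartheta^2\,\rho\,\partial_\rho v\,d\Sigma=\iiint\chi^2\,(\eta^2)'\,v\,dy\,d\rho\,d\Theta=\Theta\big((0,\pi)\big)\int\chi^2\ln\ell_h\,dy+O(1).
\]
Altogether,
\[
\Theta\big((0,\pi)\big)\int\chi^2\ln\ell_h\,dy\ \ge\ \mathcal E-C\mathcal E^{1/2}-C\ \ge\ -C'.
\]
This is \eqref{eq:goal}.\qed

\end{document}
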